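\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title[K-theory and interface currents of Iwatsuka algebras]{On the K-theory and the interface currents of Iwatsuka algebras: short proofs}
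\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Iwatsuka algebra is generated by the magnetic translations of a field on $\Z^2$ which jumps across a line of slope $\alpha$. De Nittis, Gomez and Polo Ojito determined its magnetic hull and its $K$-groups for every $\alpha$, and deduced a bulk-interface correspondence. We give short, mutually independent proofs of these three results. The hull and the $K$-groups are read off from the chain of half-plane projections. The correspondence is obtained by computing the regularized trace of one double commutator in two ways. This argument uses no $K$-theory and no smooth Toeplitz extension, and it is the same for all slopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a magnetic field on $\Z^2$ which equals $b_+$ on one side of a line of slope $\alpha\in[-\infty,+\infty]$ and $b_-$ on the other, where $b_+-b_-\notin2\pi\Z$. The unit tangent and the unit normal of this \emph{interface} are
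\[
v=\frac{(1,\alpha)}{\sqrt{1+\alpha^2}}\,,\qquad v^\perp=\frac{(-\alpha,1)}{\sqrt{1+\alpha^2}}\,,
\]
understood as limits when $\alpha=\pm\infty$. Put $x_n:=v^\perp\cdot n$ for $n\in\Z^2$. The field is $B_\alpha(n)=b_+$ if $x_n>0$, and $B_\alpha(n)=b_-$ if $x_n\le0$. The \emph{magnetic translations} $s_1,s_2$ are the two lattice shifts on $\ell^2(\Z^2)$, multiplied by diagonal unitaries chosen so that
\begin{equation}\label{eq:comm}
s_1s_2s_1^*s_2^*=\ee^{\ii B_\alpha}.
\end{equation}
They generate the \emph{Iwatsuka algebra} $\A_\alpha:=C^*(s_1,s_2)$. We call $\alpha$ rational if $\alpha\in\Q\cup\{\pm\infty\}$.

The aim of this paper is to simplify the proofs of the three main theorems of De Nittis, Gomez and Polo Ojito \cite{DGP}. The first concerns the \emph{magnetic hull} $\Omega_\alpha$, which is the spectrum of the commutative $C^*$-algebra $\F_\alpha$ generated by the translates of $\ee^{\ii B_\alpha}$.

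\begin{theorem}\label{thm:hull}
The hull $\Omega_\alpha$ is the two-point compactification of $\Z$ if $\alpha$ is rational, and a Cantor set otherwise. It has two $\Z^2$-fixed points $\omega_\pm$, and their complement carries a nonzero invariant Radon measure $\mu_\alpha$, unique up to scale. Thus the invariant measures which are Radon on these three pieces are the non-negative combinations of $\delta_{\omega_+}$, $\delta_{\omega_-}$ and $\mu_\alpha$.
\end{theorem}

The proof is in Section \ref{sec:hull}. In \cite{DGP} this result is the input for the computation of the $K$-groups. Here it is not needed for that purpose.

\begin{theorem}\label{thm:K}
For every $\alpha\in[-\infty,+\infty]$,
\[
K_0(\A_\alpha)\simeq\Z^3,\qquad
K_1(\A_\alpha)\simeq\begin{cases}\Z^3&\text{if $\alpha$ is rational,}\\ \Z^2&\text{otherwise.}\end{cases}
\]
\end{theorem}

This is proved, with generators, in Proposition \ref{prop:K}. The proof is a count of orbits. The extra generator of $K_1$ appears exactly when a nonzero lattice translation preserves the half-plane.

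\medskip

For the third result, let $\ev_\pm\colon\A_\alpha\to\A_{b_\pm}$ be the maps onto the constant-field algebras, and let $\T_\pm$ be the traces per unit volume of the latter. Let $\T_\alpha$ be the trace per unit length of the interface. With $N_1,N_2$ the position operators, put $\nabla_j:=\ii[N_j,\,\cdot\,]$ and $\nabla_\alpha:=v\cdot\nabla$. Section \ref{sec:alg} contains the precise definitions. The Chern number of a projection $p\in\mathcal C^1(\A_{b_\pm})$ is
\[
\Ch(p):=2\pi\ii\,\T_\pm\big(p[\nabla_1p,\nabla_2p]\big).
\]

\begin{theorem}[Bulk-interface correspondence]\label{thm:bic}
Let $\alpha\in[-\infty,+\infty]$ and let $H\in\mathcal C^1(\A_\alpha)$ be selfadjoint. Let $\Delta$ be a compact interval disjoint from the spectra of $H_\pm:=\ev_\pm(H)$, and put $p_\pm:=\chi_{(-\infty,\mu]}(H_\pm)$ for $\mu\in\Delta$. Let $g\colon\R\to[0,1]$ be smooth, equal to $0$ below $\Delta$ and to $1$ above $\Delta$. Then $g'(H)$ is $\T_\alpha$-trace class, and the interface conductance satisfies
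\[
\sigma(\Delta):=\frac{e^2}{\hbar}\,\T_\alpha\big(g'(H)\nabla_\alpha H\big)=\frac{e^2}{h}\big(\Ch(p_+)-\Ch(p_-)\big).
\]
\end{theorem}

Here $e$ is the elementary charge and $h=2\pi\hbar$. The hypotheses, including the $\mathcal C^1$ regularity, are those of \cite[Theorem 4.5]{DGP}. The proof occupies Section \ref{sec:bic}. Remark \ref{rem:winding} gives the equivalent form in terms of a winding number, and Remark \ref{rem:conv} compares conventions.

\medskip

Let us compare the methods. The vertical interface was treated in \cite{DG}. For irrational slopes, \cite{DGP} identifies the hull with a subshift, classifies its points, and applies the Pimsner--Voiculescu sequence \cite{PV} twice. Rational slopes are handled separately, by decomposing a twisted crossed product and adapting \cite{DG}. We keep the two applications of \cite{PV} and the half-plane projections used in \cite{DGP}. The subshift, the twisted crossed products and the reduction to \cite{DG} are all removed, by using that these projections are totally ordered. Computing $K$-theory from an invariant basis of projections is an idea developed in much greater generality by Cuntz, Echterhoff and Li \cite{CEL}. Their theorems are not used here.

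For Theorem \ref{thm:bic} the route is different from the start. The proof in \cite{DGP} needs the $K$-groups of $\A_\alpha$, of the bulk algebra and of the interface ideal. It then compares this ideal with a smooth one and applies the duality theorem of Schulz-Baldes and Stoiber \cite{SS}. We replace all of this by a formula for the regularized trace of a commutator (Proposition \ref{prop:defect}) and the algebraic identity \eqref{eq:cubic}.

Both ingredients have precedents. The first is a lattice analogue of Melrose's trace-defect formula \cite{Mel}; see \cite{LMP,MP} for the role of such formulas in cyclic cohomology. The closest precedent for the second is the work of Elbau and Graf \cite{EG}, who prove the bulk-edge equality of \cite{KRS} without $K$-theory, for a horizontal edge and exponentially decaying hopping. Our identity \eqref{eq:cubic} is an infinitesimal relative of their double-commutator identity. The cubic $3g^2-2g^3$ and the argument for independence of $g$ in Lemma \ref{lem:current} also appear there. Their moving flux tube and kernel estimates are not needed here. Other related work treats interfaces between two half-planes \cite{KSV}, curved boundaries \cite{DZ,MS}, cones \cite{OPS} and networks of magnetic interfaces \cite{Pol}.

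Apart from the Pimsner--Voiculescu sequence we use only textbook facts. No result of \cite{DGP} or \cite{DG} is assumed.

\section{Magnetic algebras}\label{sec:alg}

\subsection{Half-plane projections}
Let $\Gamma:=\{x_n\mid n\in\Z^2\}\subset\R$. This group is infinite cyclic if $\alpha$ is rational, and dense of rank two otherwise. For $t\in\Gamma$ let $q_t$ be the projection onto the sites with $x_n>t$. Writing $s^n:=s_1^{n_1}s_2^{n_2}$, we have
\begin{equation}\label{eq:q}
q_rq_t=q_{\max(r,t)},\qquad s^nq_t(s^n)^*=q_{t+x_n}.
\end{equation}
Moreover $\ee^{\ii B_\alpha}=\ee^{\ii b_-}+(\ee^{\ii b_+}-\ee^{\ii b_-})q_0$, and $\ee^{\ii b_+}\ne\ee^{\ii b_-}$. Hence
\[
\F_\alpha=\overline{\operatorname{span}}\,\{1,\,q_t\mid t\in\Gamma\}\subset\A_\alpha .
\]
For $t_1<\dots<t_m$ in $\Gamma$, the span of $1,q_{t_1},\dots,q_{t_m}$ is a copy of $\C^{m+1}$. Its minimal projections, all nonzero, are
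\begin{equation}\label{eq:atoms}
1-q_{t_1},\quad q_{t_1}-q_{t_2},\quad\dots,\quad q_{t_{m-1}}-q_{t_m},\quad q_{t_m}.
\end{equation}
Therefore $q_t\mapsto\chi_{(t,\infty)}$ identifies $\F_\alpha$ isometrically with a unital algebra of functions on $\R$, which are uniform limits of step functions. Each $a\in\F_\alpha$ has limits $a(\pm\infty)$, and $s^na(s^n)^*=a(\,\cdot-x_n)$.

By \eqref{eq:comm} and \eqref{eq:q},
\begin{equation}\label{eq:proj}
s^ns^m(s^{n+m})^*\ \text{ is a unitary of }\F_\alpha\qquad(n,m\in\Z^2),
\end{equation}
and it is a step function. Thus the $*$-algebra generated by $s_1,s_2$ consists of the finite sums $\sum_na_ns^n$ with step functions $a_n\in\F_\alpha$. We call these sums \emph{polynomials}.

\begin{lemma}\label{lem:cross}
Let $k,l$ be any basis of $\Z^2$, and let $\Y:=C^*(\F_\alpha,s^k)$. Then
\[
\Y\simeq\F_\alpha\rtimes_{\operatorname{Ad}s^k}\Z,\qquad \A_\alpha\simeq\Y\rtimes_{\operatorname{Ad}s^l}\Z .
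\]
\end{lemma}

\begin{proof}
By \eqref{eq:q} and \eqref{eq:proj}, both actions are defined and the crossed products map onto $\Y$ and $\A_\alpha$. Let $\lambda\colon\Z^2\to\Z$ be a homomorphism and $|z|=1$. Conjugation by the diagonal unitary $n\mapsto z^{\lambda(n)}$ fixes $\F_\alpha$ and multiplies $s^n$ by $z^{\lambda(n)}$. Taking for $\lambda$ the coordinates in the basis $k,l$ shows that the kernel of each surjection is invariant under the dual circle action. Averaging over this action is a faithful expectation onto the coefficient algebra, on which the surjection is injective. So the kernel is zero.
\end{proof}

\subsection{Bulk algebras, derivations and traces}
This subsection is needed only for Theorem \ref{thm:bic}. Let $\A_{b_\pm}$ be generated by the magnetic translations of the constant field $b_\pm$. Its trace $\T_\pm$ is the vector state of the site $0$. By Lemma \ref{lem:cross} and \eqref{eq:comm}, the invariant characters $a\mapsto a(\pm\infty)$ of $\F_\alpha$ extend to $*$-homomorphisms $\ev_\pm\colon\A_\alpha\to\A_{b_\pm}$ which send generators to generators. We write $a_\pm:=\ev_\pm(a)$.

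Taking the diagonal of an operator is a conditional expectation $E\colon\A_\alpha\to\F_\alpha$. Put $a_n:=E(a(s^n)^*)$. For $a\in\A_\alpha$ and $t\in\R$,
\begin{gather}
E(a)(\pm\infty)=\T_\pm(a_\pm),\label{eq:limits}\\
E(aa^*)(t)=\sum_n|a_n(t)|^2,\qquad E(a^*a)(t)=\sum_n|a_n(t+x_n)|^2.\label{eq:parseval}
\end{gather}
These identities are immediate for polynomials. They extend by continuity, since on polynomials they show that $a\mapsto(a_n(t))_n$ and $a\mapsto(a_n(t+x_n))_n$ are contractions into $\ell^2(\Z^2)$.

The \emph{interface trace} is
\[
\T_\alpha(a):=\int_\R E(a)(t)\dd t\in[0,\infty],\qquad a\ge0.
\]
By \eqref{eq:parseval} and Tonelli's theorem, $\T_\alpha(aa^*)=\T_\alpha(a^*a)$. As for any trace \cite[\S6.1]{Dix}, the positive elements of finite trace span a two-sided ideal $\M$, the \emph{trace class}, to which $\T_\alpha$ extends linearly. For $a\in\M$ one has $\T_\alpha(ab)=\T_\alpha(ba)$, and this expression is norm continuous in $b\in\A_\alpha$. The strip projections $\Pi_r:=q_{-r}-q_r$, with $0<r\in\Gamma$, have trace $2r$ and so belong to $\M$.

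\begin{lemma}\label{lem:strip}
If $a_+=0$ and $a_-=0$, then $\|a(1-\Pi_r)\|\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:limits} every $a_n$ vanishes at $\pm\infty$, so the claim holds for $a_ns^n$. Fej\'er's theorem, for the torus action formed by the two circle actions above, shows that $a$ lies in the closed span of the $a_ns^n$.
\end{proof}

Finally, $\mathcal C^1(\A_\alpha)\subset\A_\alpha$ is the Banach algebra obtained by closing the polynomials in the norm $\|a\|+\|\nabla_1a\|+\|\nabla_2a\|$, and likewise for $\A_{b_\pm}$. Put $\nabla_\alpha^\perp:=v^\perp\cdot\nabla$. Since $\nabla_j(a_ns^n)=\ii n_ja_ns^n$, the maps $\ev_\pm$ preserve $\mathcal C^1$ and commute with $\nabla_j$, and
\begin{equation}\label{eq:exact}
E\circ\nabla_j=0\quad\text{on }\mathcal C^1(\A_\alpha).
\end{equation}

\section{Hull and $K$-theory of the Iwatsuka algebras}

\subsection{The magnetic hull and its measures}\label{sec:hull}

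\begin{proof}[Proof of Theorem \ref{thm:hull}]
A character $\omega$ of $\F_\alpha$ is determined by $L_\omega:=\{t\in\Gamma\mid\omega(q_t)=1\}$, which is a lower set of $\Gamma$ by \eqref{eq:q}. Every lower set occurs: use the limits at $\pm\infty$, the value at a point of $\R$, or the right limit at a point. Thus $\Omega_\alpha$ is the compact space of lower sets in $\{0,1\}^\Gamma$, on which $\Z^2$ acts by translation. The fixed points are $\omega_+=\Gamma$ and $\omega_-=\emptyset$. A base of the topology is given by the compact open sets
\[
U_{r,t}:=\{L\mid r\in L,\ t\notin L\},\qquad r<t\ \text{ in }\Gamma\cup\{\pm\infty\},
\]
where a condition involving $\pm\infty$ is omitted. If $\Gamma\simeq\Z$, this describes the two-point compactification of $\Z$. If $\Gamma$ is dense, each $U_{r,t}$ is infinite. Then $\Omega_\alpha$ is a closed subset of $\{0,1\}^\Gamma$ without isolated points, hence a Cantor set.

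Let $\mu_\alpha$ be the image of Lebesgue measure under the map sending $t\in\R$ to evaluation at $t$. It is invariant, and $\mu_\alpha(U_{r,t})=t-r$. Let $\nu$ be any invariant Radon measure on $\Omega_\alpha\setminus\{\omega_\pm\}$. For $r<t$ in $\Gamma$ we have $\nu(U_{r,t})=m(t-r)$, where $m$ is finite, additive and non-negative, hence monotone. For positive $r,t\in\Gamma$ and integers $j\geq1$ it follows that
\[
\lfloor jt/r\rfloor\, m(r)\le j\,m(t)\le(\lfloor jt/r\rfloor+1)\,m(r).
\]
Dividing by $j$ and letting $j\to\infty$ gives $m(t)=ct$ for a constant $c$. The sets $U_{r,t}$ with $r,t\in\Gamma$, together with $\emptyset$, form a countable base of $\Omega_\alpha\setminus\{\omega_\pm\}$ closed under intersections. Hence $\nu=c\mu_\alpha$.
\end{proof}

In particular $\T_\alpha(a)=\int E(a)\dd\mu_\alpha$, which is how \cite{DGP} defines the interface trace.

\subsection{The $K$-groups}
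Let $\beta$ be an automorphism of a unital $C^*$-algebra $\B$, implemented in $\B\rtimes_\beta\Z$ by the unitary $w$. The Pimsner--Voiculescu theorem \cite{PV} gives natural exact sequences, for $i=0,1$,
\[
0\to\operatorname{coker}\big(1-\beta_*|_{K_i(\B)}\big)\to K_i(\B\rtimes_\beta\Z)\xrightarrow{\ \partial\ }\ker\big(1-\beta_*|_{K_{1-i}(\B)}\big)\to0,
\]
in which the first map is induced by inclusion. If $p\in\B$ is a $\beta$-invariant projection, then naturality for the map $\C\to\B$, $1\mapsto p$, gives
\begin{equation}\label{eq:boundary}
\partial[1-p+pw]=\pm[p].
\end{equation}

\begin{lemma}\label{lem:orbits}
Suppose that, for $i=0,1$, the group $K_i(\B)$ has a $\Z$-basis $S_i$ permuted by $\beta_*$, and that each orbit is a fixed point or infinite. Then $K_i(\B\rtimes_\beta\Z)$ is free. A basis consists of one element from each orbit in $S_i$ and one $\partial$-preimage of each fixed point in $S_{1-i}$.
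\end{lemma}

\begin{proof}
The cokernel of $1-\beta_*$ is free on the orbits. The kernel consists of the finite combinations whose coefficients are constant along orbits, so it is free on the fixed points. In particular the sequence splits.
\end{proof}

The following statement contains Theorem \ref{thm:K}.

\begin{proposition}\label{prop:K}
The group $K_0(\A_\alpha)$ has a basis $[q_0],[1-q_0],[c]$, where $c$ is a projection in a matrix algebra over $\A_\alpha$. If $\alpha$ is irrational, $K_1(\A_\alpha)$ has the basis $[s_1],[s_2]$. If $\alpha$ is rational, it has the basis
\[
[s_1],\quad[s_2],\quad[1-q_0+q_0s^l],
\]
where $l$ is a primitive lattice vector along the interface.
\end{proposition}

\begin{proof}
The classes of $1,q_{t_1},\dots,q_{t_m}$ differ from those of the minimal projections \eqref{eq:atoms} by a unitriangular matrix, so they form a basis of $K_0(\C^{m+1})$. By continuity of $K$-theory,
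\[
K_0(\F_\alpha)\ \text{ has the basis }\ [1],\ [q_t]\ \ (t\in\Gamma),\qquad K_1(\F_\alpha)=0.
\]
Choose a basis $k,l$ of $\Z^2$, with $x_l=0$ if $\alpha$ is rational. In all cases $x_k\ne0$. We apply Lemma \ref{lem:orbits} to the two crossed products of Lemma \ref{lem:cross}.

The automorphism $\operatorname{Ad}s^k$ fixes $[1]$ and translates the index $t$ by $x_k$, with infinite orbits. In view of \eqref{eq:boundary},
\[
K_0(\Y)\ \text{ has the basis }\ [1],\ [q_t]\ \ (t\in\Gamma/x_k\Z),\qquad K_1(\Y)=\Z[s^k].
\]

The automorphism $\operatorname{Ad}s^l$ fixes $[1]$. It also fixes $[s^k]$, by \eqref{eq:proj} and $K_1(\F_\alpha)=0$. The remaining classes $[q_t]$ form a single orbit, because $\Gamma=x_k\Z+x_l\Z$. This orbit is a fixed point if $\alpha$ is rational, and infinite otherwise. Therefore $K_0(\A_\alpha)$ has as a basis $[1]$, $[q_0]$ and a preimage of $[s^k]$. By \eqref{eq:boundary}, $K_1(\A_\alpha)$ has as a basis $[s^k]$, $[s^l]$ and, in the rational case only, $[1-q_0+q_0s^l]$.

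Adding a multiple of $[1]$ turns the preimage of $[s^k]$ into the class of a projection $c$. Finally, $n\mapsto[s^n]$ is additive, again by \eqref{eq:proj} and $K_1(\F_\alpha)=0$. So $[s^k],[s^l]$ may be replaced by $[s_1],[s_2]$.
\end{proof}

\begin{remark}
For $\alpha=p/q$, the generators of $K_1$ in \cite[Proposition 3.14]{DGP} are built from the vectors $(q,p)$ and $(-p,q)$. These span a sublattice of index $p^2+q^2$, so in general the second must be replaced by a vector which completes $(q,p)$ to a basis. The groups are unaffected.\hfill$\blacktriangleleft$
\end{remark}

\section{Bulk-interface correspondence}\label{sec:bic}

\subsection{The regularized trace}
Put $\rho_R(t):=\max(0,1-|t|/R)$, and for $a\in\A_\alpha$ define
\[
\T^R(a):=\int_\R\rho_R(t)E(a)(t)\dd t,\qquad \T^{\rm reg}(a):=\lim_{R\to\infty}\T^R(a),
\]
whenever the limit exists. By dominated convergence, $\T^{\rm reg}=\T_\alpha$ on $\M$. By \eqref{eq:exact}, $\T^{\rm reg}(\nabla_\alpha a)=0$ for all $a\in\mathcal C^1(\A_\alpha)$. On commutators, $\T^{\rm reg}$ depends only on the bulk.

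\begin{proposition}\label{prop:defect}
For $a\in\mathcal C^1(\A_\alpha)$ and $b\in\A_\alpha$,
\[
\T^{\rm reg}\big([a,b]\big)=\ii\,(\T_+\circ\ev_+-\T_-\circ\ev_-)\big((\nabla_\alpha^\perp a)\,b\big).
\]
\end{proposition}

\begin{proof}
First let $a=\sum_na_ns^n$ and $b=\sum_n(s^n)^*d_n$ be polynomials, and put $c_n:=a_nd_n$. Then
\[
E([a,b])(t)=\sum_n\big(c_n(t)-c_n(t+x_n)\big),\qquad E\big((\nabla_\alpha^\perp a)b\big)=\ii\sum_nx_nc_n .
\]
The first function has compact support, and its integral is
\[
-\sum_nx_n\big(c_n(+\infty)-c_n(-\infty)\big).
\]
Together with \eqref{eq:limits}, this proves the formula for polynomials.

To extend it we need a bound independent of $R$. A change of variables gives
\[
\T^R([a,b])=\sum_n\int_\R\big(\rho_R(t)-\rho_R(t-x_n)\big)c_n(t)\dd t .
\]
The bracket has modulus at most $|x_n|/R$, and it vanishes unless $t$ or $t-x_n$ lies in $[-R,R]$. Hence
\[
\big|\T^R([a,b])\big|\le\frac1R\int_{-R}^R\sum_n|x_n|\big(|c_n(t)|+|c_n(t+x_n)|\big)\dd t\le4\,\|\nabla_\alpha^\perp a\|\,\|b\|.
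\]
The last step is the Cauchy--Schwarz inequality in $n$, combined with \eqref{eq:parseval} for $\nabla_\alpha^\perp a=\sum_n\ii x_na_ns^n$ and $b^*=\sum_n\overline{d_n}s^n$. So the bilinear forms $\T^R([a,b])$ are uniformly bounded on $\mathcal C^1(\A_\alpha)\times\A_\alpha$. On polynomials they converge to the continuous form in the statement, and therefore they do so everywhere.
\end{proof}

\subsection{Interface currents}
Assume the hypotheses of Theorem \ref{thm:bic}. Fix an open interval $G\supset\Delta$ disjoint from the spectra of $H_\pm$.

Note that $F(H)\in\mathcal C^1(\A_\alpha)$ for every smooth $F$. Indeed, the power series of $\ee^{\ii\tau H}$ converges in $\mathcal C^1$, and Duhamel's formula gives $\|\nabla_j\ee^{\ii\tau H}\|\le|\tau|\,\|\nabla_jH\|$. Since $H$ is bounded we may take $F$ compactly supported. Then the Fourier integral $F(H)=\int\hat F(\tau)\ee^{\ii\tau H}\dd\tau$ converges in $\mathcal C^1$ as well.

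\begin{lemma}\label{lem:current}
Let $\varphi\in C_c^\infty(G)$ and $F\in C^\infty(\R)$. Then $\varphi(H)\in\M$, and
\[
\T_\alpha\big(\varphi(H)\nabla_\alpha F(H)\big)=J\int_\R\varphi F',\qquad\text{where }J:=\T_\alpha\big(g'(H)\nabla_\alpha H\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from an argument familiar from the Pedersen ideal. Choose $\psi\in C_c^\infty(G)$ with $\varphi\psi=\varphi$. Since $\psi(H_\pm)=0$, Lemma \ref{lem:strip} gives an $r$ such that $y:=\psi(H)(1-\Pi_r)$ has norm less than $1$. Now $\varphi(H)(1-y)=\varphi(H)\Pi_r$, so
\[
\varphi(H)=\varphi(H)\,\Pi_r\,(1-y)^{-1}\in\M .
\]

Put $j(\varphi):=\T_\alpha(\varphi(H)\nabla_\alpha H)$. Then
\begin{equation}\label{eq:chain}
\T_\alpha\big(\varphi(H)\nabla_\alpha F(H)\big)=j(\varphi F').
\end{equation}
For polynomial $F$ this is the Leibniz rule and cyclicity. It extends to all smooth $F$ through the series and the integral above, since $b\mapsto\T_\alpha(\varphi(H)b)$ is continuous.

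It remains to show that $j(\varphi)=J\int\varphi$. As $j(g')=J$ and $\int g'=1$, we may assume $\int\varphi=0$. Then $\varphi=\Phi'$ with $\Phi\in C_c^\infty(G)$. Choose $\eta\in C_c^\infty(G)$ with $\eta\Phi=\Phi$. We have
\begin{equation}\label{eq:leibniz}
\nabla_\alpha\Phi(H)=\eta(H)\,\nabla_\alpha\Phi(H)+\big(\nabla_\alpha\eta(H)\big)\Phi(H)\in\M .
\end{equation}
The trace of the left side is $0$ by \eqref{eq:exact}. By cyclicity and \eqref{eq:chain}, the trace of the right side is $j(\eta\Phi'+\Phi\eta')=j(\varphi)$.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{thm:bic}]
By Lemma \ref{lem:current}, $g'(H)\in\M$. We must show that $2\pi J=\Ch(p_+)-\Ch(p_-)$. Put
\[
P:=1-g(H),\qquad\dot P:=\nabla_\alpha P,\qquad Q:=P-P^2=(g-g^2)(H).
\]
Then $\ev_\pm(P)=p_\pm$, and $Q\in\M$ because $g-g^2\in C_c^\infty(G)$. The Leibniz rule gives
\begin{equation}\label{eq:cubic}
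[P,[P,\dot P]]=\nabla_\alpha(3P^2-2P^3)-3\,(Q\dot P+\dot PQ),
\end{equation}
since both sides expand to $P^2\dot P-2P\dot PP+\dot PP^2$. We apply $\T^{\rm reg}$ to this identity.

On the right side the derivative contributes nothing. By Lemma \ref{lem:current}, what remains is
\[
-6\,\T_\alpha(Q\dot P)=6J\int_\R(g-g^2)g'=6J\int_0^1(\lambda-\lambda^2)\dd\lambda=J.
\]

On the left side we use Proposition \ref{prop:defect} with $a=P$ and $b=[P,\dot P]$. For $p=p_\pm$, cyclicity of $\T_\pm$ and $\det(v,v^\perp)=1$ give
\[
\ii\,\T_\pm\big((\nabla_\alpha^\perp p)[p,\nabla_\alpha p]\big)=\ii\,\T_\pm\big(p[\nabla_\alpha p,\nabla_\alpha^\perp p]\big)=\ii\,\T_\pm\big(p[\nabla_1p,\nabla_2p]\big)=\frac{\Ch(p)}{2\pi}.
\]
Hence $J=\frac1{2\pi}\big(\Ch(p_+)-\Ch(p_-)\big)$.
\end{proof}

\begin{remark}[Winding number]\label{rem:winding}
Let $u_\Delta:=\ee^{2\pi\ii g(H)}=1+\Phi(H)$, where $\Phi:=\ee^{2\pi\ii g}-1\in C_c^\infty(G)$. By \eqref{eq:leibniz} and \eqref{eq:exact}, $\nabla_\alpha u_\Delta$ lies in $\M$ and has trace zero. Since $\int\overline\Phi\,\Phi'=2\pi\ii$, Lemma \ref{lem:current} yields
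\[
-\ii\,\T_\alpha\big(u_\Delta^*\nabla_\alpha u_\Delta\big)=2\pi J=\Ch(p_+)-\Ch(p_-).
\]
This is the correspondence in the form of \cite[Theorem 4.5]{DGP}.\hfill$\blacktriangleleft$
\end{remark}

\begin{remark}[Conventions]\label{rem:conv}
Our $\sigma(\Delta)$ is the conductance $eJ_\alpha(\Delta)$ of \cite[Section 4.2]{DGP}. Three conventions vary within that paper, and we have fixed them as follows.
\begin{enumerate}
\item The derivation $\nabla_\alpha$ is tangential, as in its Remark 4.3 and Appendix A. Its Section 4.2 prints the normal vector, for which the proof above gives zero current.
\item The trace $\T_\alpha$ is normalized per unit Euclidean length, as it is there for rational slopes and in Appendix A. For irrational slopes, the normalization in its Remark 3.10 is larger by the factor $\sqrt{1+\alpha^2}$.
\item The winding number carries the factor $-\ii$ rather than $\ii$. With this sign the elementary translation along $v$ has winding number $+1$, as in its Remark 4.3.
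\end{enumerate}
In addition, for $\alpha=+\infty$ the field of \cite{DGP} is a translate of ours by one site. Since we allow any gauge in \eqref{eq:comm}, this is only a change of origin.\hfill$\blacktriangleleft$
\end{remark}

\end{document}
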